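\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\claimqed}{\hfill$\triangleleft$}
\DeclareMathOperator{\supp}{supp}

\title[Hilbertian balls among their retracts]{A topological characterization of Hilbertian balls among their retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57N20, 54C15, 54D30, 46B26}
\keywords{Hilbertian ball, retract, fiber order, norm-preserving homeomorphism}

\begin{document}

\begin{abstract}
Avil\'es has shown that cutting the weak unit ball $B(\kappa)$ of a nonseparable Hilbert space with coordinate bands does not change its topological type. The resulting sets are particular retracts of the ball. We determine, for every uncountable $\kappa$, exactly which retracts of $B(\kappa)$ are homeomorphic to $B(\kappa)$. The conditions are topological and no convexity is assumed. In the separable setting we characterize the norm of the ball, up to homeomorphism, among all lower semicontinuous functions on metrizable compacta.
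\end{abstract}

\maketitle

\section{Introduction}

For a set $\Gamma$ and $x\in\R^\Gamma$, put $\|x\|=\sum_i|x_i|$ and
\[
B(\Gamma)=\{x\in\R^\Gamma:\|x\|\le1\},
\]
with the product topology. Signed square roots identify this space with the weak unit ball of $\ell_2(\Gamma)$. By Keller's theorem $B(\N)$ is the Hilbert cube $Q$, and Toru\'nczyk's theorem \cite{Tor} recognizes $Q$ among its retracts without any use of convexity. From now on $\kappa$ is an uncountable cardinal. Using fiber orders, Avil\'es and Kalenda \cite{AK09} distinguished $B(\kappa)$ from many similar convex sets. In the opposite direction, answering questions from \cite{AK10}, Avil\'es \cite{Av} proved that
\[
B(\kappa,a,b)=\{x\in B(\kappa):a(i)\le x_i\le b(i)\text{ for all }i\}
\]
is homeomorphic to $B(\kappa)$ whenever $a<b$ and $\mu=\sum_i(a(i)^++b(i)^-)<1$.

Up to translation and dilation, these sets are retracts of $B(\kappa)$. We find all the retracts for which the same conclusion holds. The model is Shchepin's theorem \cite{Sh}: a retract of $[0,1]^\kappa$ is homeomorphic to $[0,1]^\kappa$ if and only if all its points have character $\kappa$. For the ball, characters are not enough. The space $(B(\kappa)\times\{0\})\cup(\{e_0\}\times[0,1])$ is a retract of $B(\kappa)\times[0,1]\cong B(\kappa)$ whose points have the same characters as those of the ball, but it has cut points.

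All maps are assumed continuous. For a surjection $q:K\to L$ between compact spaces, let $\F(q)$ be the closure of the set of fibers of $q$ in the Vietoris hyperspace of $K$. Its elements are the \emph{limit fibers} of $q$. A point of a limit fiber $\Phi$ is \emph{maximal} in $\Phi$ if it belongs to no limit fiber properly contained in $\Phi$. This is close to the fiber order of \cite{AK09}, in which $y\le y'$ exactly when every limit fiber containing $y'$ contains $y$.

For $A\subset\kappa$, let $x_A$ agree with $x$ on $A$ and vanish elsewhere. For closed $K\subset B(\kappa)$, let $p_A:K\to K_A=\{x_A:x\in K\}$ be the projection. A statement holds for \emph{almost all} $A$ if there is a cover of $\kappa$ by countable sets such that it holds whenever $A$ is a nonempty union of fewer than $\kappa$ members of the cover. For statements about the fibers of $p_A$, this does not depend on the embedding of $K$ (see Section~\ref{sec:retracts}).

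\begin{theorem}\label{thm:main}
A retract $K$ of $B(\kappa)$ is homeomorphic to $B(\kappa)$ if and only if
\begin{enumerate}
\item[(i)] every point of $K$ is a $G_\delta$-point or has character $\kappa$,
\end{enumerate}
and the following two conditions hold for almost all $A$:
\begin{enumerate}
\item[(ii)] for every neighborhood $U$ of the diagonal of $K$ there is a map $\zeta$ on $\{(\Phi,y):y\in\Phi\in\F(p_A)\}$ such that $\zeta(\Phi,y)$ is a maximal point of $\Phi$ and $(y,\zeta(\Phi,y))\in U$;
\item[(iii)] the identity of $\F(p_A)$ can be uniformly approximated by maps whose values are fibers of $p_A$ with more than one point.
\end{enumerate}
\end{theorem}

Conditions (ii) and (iii) are general position properties, playing the role of Toru\'nczyk's disjoint cells property. Being a retract of $B(\kappa)$ plays the role of being an absolute retract (AR); we do not give an internal description of this hypothesis.

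In two concrete situations the proof gives homeomorphisms that preserve the norm. Call $K$ \emph{solid} if $(\lambda_ix_i)_i\in K$ whenever $x\in K$ and $0\le\lambda_i\le1$.

\begin{corollary}\label{cor:solid}
A solid retract $K$ of $B(\kappa)$ admits a norm-preserving homeomorphism onto $B(\kappa)$ if and only if every $x\in K$ with $\|x\|<1$ has character $\kappa$ in $K$.
\end{corollary}

This contains the theorem of \cite{Av}. Indeed, if $c_i$ is the point of $[a(i),b(i)]$ nearest to $0$, then $x\mapsto(x-c)/(1-\mu)$ takes $B(\kappa,a,b)$ onto the intersection of $B(\kappa)$ with a product of nondegenerate intervals containing $0$. That set is solid, has the required characters, and is a retract by coordinatewise truncation. The intervals can also be replaced by much more general spaces.

\begin{corollary}\label{cor:sums}
For $i\in\kappa$, let $X_i$ be a compact metrizable AR with more than one point, and let $f_i:X_i\to[0,\infty)$ be a map with exactly one zero. Suppose that there is a map $(\lambda,x)\mapsto\lambda x$ from $[0,1]\times X_i$ to $X_i$ with $1x=x$ and $f_i(\lambda x)=\lambda f_i(x)$. Then there is a homeomorphism
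\[
g:\Big\{x\in\prod_iX_i:\sum_if_i(x_i)\le1\Big\}\longrightarrow B(\kappa)
\qquad\text{with}\qquad\|g(x)\|=\sum_if_i(x_i).
\]
\end{corollary}

For example, the $X_i$ can be nontrivial finite metric trees, with $f_i$ the squared distance to a root.

In Section~\ref{sec:slide} we construct a homeomorphism that slides along segments. In Section~\ref{sec:countable} we use it to prove a uniqueness theorem for semicontinuous functions, of which the following is a special case. It extends the theorem of Dijkstra and van Mill \cite{DvM} on the supremum norm, as well as \cite[Theorem~2]{Av}.

\begin{theorem}\label{thm:separable}
Let $X\subset Q$ be compact, let $\rho:X\to[0,1]$ be lower semicontinuous, and put $X_t=\{\rho\le t\}$. There is a homeomorphism $g:X\to B(\N)$ with $\|g(z)\|=\rho(z)$ for all $z$ if and only if
\begin{enumerate}
\item[(a)] $X_0$ is a single point;
\item[(b)] there are retractions $Q\to X_t$, jointly continuous in the point and $t\in[0,1]$;
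\item[(c)] for every $\delta>0$ there are maps $X_t\to X_t\setminus X_{t-\delta}$, jointly continuous in the point and $t\in[0,1]$, which are $\delta$-close to the identity.
\end{enumerate}
\end{theorem}

Section~\ref{sec:uncountable} passes to uncountably many coordinates, and Section~\ref{sec:retracts} completes the proof of Theorem~\ref{thm:main}.

\section{The sliding map}\label{sec:slide}

A closed set $C$ in a space over a base $S$ is a \emph{fibered Z-set} if the identity can be uniformly approximated by fiber-preserving maps that miss $C$. If $S$ is a point, it is a \emph{Z-set}. We use two known theorems.

\smallskip\noindent\textbf{Triviality} (Toru\'nczyk and West \cite{TW}). \emph{Let $S$ be a locally compact separable metrizable ANR and let $E$ be the range of a fiber-preserving retraction of $S\times Q$. Suppose that, over each compact subset of $S$, the identity of $E$ can be approximated by two fiber-preserving maps with disjoint images. Then $E$ is homeomorphic over $S$ to $S\times Q$.} Here local triviality gives global triviality because the homeomorphism group of $Q$ is contractible \cite{Renz}. For a one-point base this is Toru\'nczyk's theorem.

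\smallskip\noindent\textbf{Extension} (fibered Z-set unknotting; see \cite{Ferry,TW}). \emph{If $S$ is compact metrizable, every fiber-preserving homeomorphism between fibered Z-sets of $S\times Q$ extends to a fiber-preserving homeomorphism of $S\times Q$.} The general case follows from the case $S=Q$ by embedding $S$ in $Q$. For a one-point base this is Anderson's theorem \cite{vM}.

\smallskip
Let $L$ be compact metrizable, let $H:L\to[0,1]$ be upper semicontinuous, and put
\[
T=\{(x,t):x\in L,\ 0\le t\le H(x)\},\qquad T^\circ=T\cap\{t>0\}.
\]
We call $T$ the \emph{hypograph} of $H$. A \emph{normed compactum} over $(L,H)$ is a metric compactum $(X,d)$ with a map $q:X\to L$ and a lower semicontinuous function $\rho$ satisfying $0\le\rho\le H\circ q$. Put $X_a=\{\rho\le a\}$ and
\[
E_n=E_n(X)=\{(z,t_1,\dots,t_n):\rho(z)\le t_1\le\dots\le t_n\le H(qz)\},\qquad E=E_1.
\]
These spaces are compact. We regard them as spaces over $T$ through $(qz,t_n)$, and write the points of $E_2$ as $(z,s,t)$. Two kinds of normed compacta will be treated simultaneously.

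\smallskip\noindent\textbf{Type I.} The space $T$ is an ANR, and:
\begin{enumerate}
\item[(a)] each fiber of $q$ contains exactly one zero of $\rho$;
\item[(b)] $E$ is homeomorphic over $T$ to the range of a fiber-preserving retraction of $T\times Q$;
\item[(c)] for every $\delta>0$ there is a map $\zeta:E\to X$ with $q\zeta(z,t)=qz$, $d(\zeta(z,t),z)<\delta$ and $t-\delta<\rho(\zeta(z,t))\le t$.
\end{enumerate}

\noindent\textbf{Type II.} The space $L$ is a point, $H=1$, $E$ is an AR, and the identity of $E$ can be approximated by maps into $\{(z,t):t=\rho(z)<1\}$.

\smallskip
For type II, let $E_n^1=E_n\cap\{t_n=1\}$. A homeomorphism $E_n(X)\to E_m(X')$ is \emph{allowed} if it preserves the projection to $T$ (type I), or takes $E_n^1(X)$ onto $E_m^1(X')$ (type II).

\begin{lemma}\label{lem:cubes}
Let $0<a<a'$ and $C=\{(z,s,t)\in E_2:\rho(z)\le a,\ s\ge a'\}$.

For type I, the parts of $E$ and $E_2$ over $T^\circ$ are homeomorphic over $T^\circ$ to $T^\circ\times Q$, and $C$ is a fibered Z-set in $E_2$.

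For type II, the spaces $E,E_2,E_1^1,E_2^1$ are Hilbert cubes. Moreover $E_1^1$ is a Z-set in $E$, the sets $E_2^1$ and $C$ are Z-sets in $E_2$, and $C\cap E_2^1$ is a Z-set in $E_2^1$.
\end{lemma}

\begin{proof}
\emph{Type I.} Work over a compact subset of $T^\circ$, with $\delta$ small. Applying the retraction in (b) at level $t-\delta$ gives a fiber-preserving map near the identity with values in $\{\rho\le t-\delta\}$. Condition (c) gives one with values in $\{\rho>t-\delta\}$. So $E$ is trivial over $T^\circ$. Its fibers over $t=0$ are points. Hence, using $s/t$ as cone parameter, $E_2$ is over $T^\circ$ the product of $T^\circ$ with the cone of $Q$, which is homeomorphic to $Q$. The map $(z,s,t)\mapsto(\zeta(z,s),s,t)$ misses $C$ if $\delta<a'-a$.

\emph{Type II.} Let $(z,s)\mapsto(z',s')$ be near the identity of $E$, with $s'=\rho(z')<1$. For small $\eta>0$, this map and $(z,s)\mapsto(z',s'+\eta)$ have disjoint images. So $E\cong Q$, and $E_1^1$ is a Z-set.

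The space $E_2$ is a retract of $E\times[0,1]$. Each map $(z,s)\mapsto(z',s')$ near the identity of $E$ induces maps near the identity of $E_2$ by
\[
(z,s,t)\longmapsto(z',s',\max\{s',\min\{t,1-\eta\}\}),\qquad \eta\ge0\text{ small}.
\]
The two maps above induce maps with disjoint images, so $E_2\cong Q$. The first induces a map missing $C$, which also misses $E_2^1$ if $\eta>0$ and preserves $E_2^1$ if $\eta=0$. Clearly $E_2^1\cong E$.

Finally $E_1^1\cong X$ is a retract of $E$. Taking $s=1$ above gives a map $z\mapsto z'$ near the identity of $X$, on whose image $\rho\le1-\delta$ for some $\delta>0$. On the image of a finer approximation $\rho>1-\delta$. So $X\cong Q$.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $0<a<b\le1$ and $\eta>0$. There is an allowed homeomorphism $k$ of $E_2$ which moves $(z,t)$ by less than $\eta$, is the identity outside $\{s>a,\ d(z,X_a)<\eta\}$, and takes $\{z\in X_a\}$ into $\{s<b\}$.
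\end{proposition}

\begin{proof}
Fix $a<a'<a''<b'<b$ and let $C$ be as in Lemma~\ref{lem:cubes}. If $C$ is empty, take the identity. Let $\iota$ embed $X$ as a Z-set in $Q$. Put $T'=T\cap\{t\ge a\}$ for type I and $T'=T$ for type II. Consider the embedding
\[
j:C\longrightarrow T'\times Q\times[0,2],\qquad j(z,s,t)=((qz,t),\iota z,s),
\]
whose range is a fibered Z-set. For type I, extend $j$ to a fiber-preserving homeomorphism $\Xi$ from the part of $E_2$ over $T'$ onto $T'\times Q\times[0,2]$. For type II, first extend $j|_{C\cap E_2^1}$ to a homeomorphism of $E_2^1$ onto the face $\{t=1\}$. Then extend the union of this map and $j$ to a homeomorphism $\Xi$ of $E_2$ onto $T'\times Q\times[0,2]$.

Let $\gamma>0$ be small. For $t\le b'$ let $\varphi_t$ be the identity of $[0,2]$. For $t>b'$ let $\varphi_t$ be the identity outside $[a'',t+\gamma]$, affine on $[a'',t]$ and on $[t,t+\gamma]$, with $\varphi_t(t)=b'$. Let $\chi:T'\times Q\to[0,1]$ be a map equal to $1$ on the projection of $j(C)$ and to $0$ outside its $\gamma$-neighborhood. The formula
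\[
((x,t),v,s)\longmapsto\big((x,t),v,\ s+\chi((x,t),v)(\varphi_t(s)-s)\big)
\]
defines a homeomorphism. Conjugate it by $\Xi$ and, for type I, extend it by the identity over $t\le a$. The result $k$ is allowed, and $k(C)\subset\{s\le b'\}$.

By uniform continuity of $\Xi^{-1}$, for small $\gamma$ every point moved by $k$ lies, together with its image, as close as we wish to a single segment $\{z\}\times[a'',t]\times\{t\}$ with $z\in X_a$. This gives the first two assertions. It also shows that $k$ fixes $\{s\le a'\}$, which gives the third.
\end{proof}

We compose these maps with nested supports, a classical device from decomposition theory (compare \cite{AC}).

\begin{proposition}\label{prop:shrink}
For every $\eps>0$ there is an allowed homeomorphism $k$ of $E_2$ which moves $(z,t)$ by less than $\eps$ and has the following property. For each $z\in X$, the $s$-coordinates of all the points $k(z,s,t)$ lie in one interval of length less than $\eps$.
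\end{proposition}

\begin{proof}
Take $m>3/\eps$ and $a_j=j/m$. Choose $k_{m-1},\dots,k_1$, in this order, by applying Proposition~\ref{prop:slide} to $a_j,a_{j+1}$ and some $\eta_j<\eps/m$. By compactness, for $j<m-1$ we can take $\eta_j$ so small that $k_{j+1}$ maps $\{d(z,X_{a_{j+1}})<\eta_j\}$ into $\{s<a_{j+2}\}$. Put $k=k_{m-1}\circ\dots\circ k_1$.

Fix $z$, and let $j$ be least with $d(z,X_{a_j})<\eta_j$, or $j=m$ if there is no such index. A point $(z,s,t)$ is fixed by $k_1,\dots,k_{j-1}$ and has $s\ge\rho(z)\ge a_{j-1}$. The remaining maps are supported in $\{s>a_j\}$, so the final $s$-coordinate is at least $a_{j-1}$.

Suppose $j<m-1$. Then $k_j$ keeps the point in $\{d(z,X_{a_j})<\eta_j\}$, the map $k_{j+1}$ takes it into $\{s<a_{j+2}\}$, and the later maps fix it. If $j\ge m-1$, the bound $s\le a_{j+2}$ is automatic. So the final $s$-coordinate is always in $[a_{j-1},a_{j+2}]$.
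\end{proof}

\section{The countable construction}\label{sec:countable}

The space $E(X)$ is the union of the segments $\{z\}\times[\rho(z),H(qz)]$. An \emph{equivalence} between $X$ and $X'$ is an allowed homeomorphism $E(X)\to E(X')$ that takes each segment affinely onto a segment. Since $E(X)\to X$ is a quotient map, it induces a homeomorphism $g:X\to X'$. For type I we have $q'g=q$ and $\rho'g=\rho$. For type II the equivalence multiplies $1-t$ by a positive factor depending on $z$.

\begin{theorem}\label{thm:unique}
Any two normed compacta of type I over the same $(L,H)$ are equivalent. Any two normed compacta of type II are equivalent.
\end{theorem}

The second assertion is a Hilbert cube analogue of the uniqueness of Lelek functions on zero-dimensional compacta \cite{KOT}. We need Bing's shrinking criterion in the following form.

\begin{lemma}\label{lem:bing}
Let $p:Y\to Z$ be a surjection of metric compacta and $\mathcal G$ a group of homeomorphisms of $Y$. Suppose that for every $\eps>0$ some $g\in\mathcal G$ satisfies $d(pg,p)<\eps$ and $\operatorname{diam}g(p^{-1}(z))<\eps$ for all $z$. Then $p$ is a uniform limit of homeomorphisms belonging to the uniform closure of $p\mathcal G$.
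\end{lemma}

\begin{proof}
For $g_0\in\mathcal G$, the map $pg^{-1}g_0$ is $\eps$-close to $pg_0$ and has fibers $g_0^{-1}g(p^{-1}(z))$. Thus the maps with all fibers of diameter less than $1/n$ form a dense open subset of the closure of $p\mathcal G$. Apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Consider the normed compactum
\[
M=M(X)=\{(z,t_1,t_2,\dots):\rho(z)\le t_1\le t_2\le\dots\le H(qz)\},
\]
with projection $qz$ and function $\sup_nt_n$. Write the points of $E(M)$ as $(z,t_1,t_2,\dots;u)$.

An allowed homeomorphism $\theta:E_n(X)\to E_m(X')$ induces an equivalence $\widehat\theta:E(M(X))\to E(M(X'))$, as follows. Apply $\theta$ to $(z,t_1,\dots,t_n)$, obtaining $(z',t_1',\dots,t_m')$. To the remaining coordinates, including $u$, apply the increasing affine bijection of $[t_n,H(qz)]$ onto $[t_m',H(qz)]$. For type I this bijection is the identity. For type II the resulting map is continuous also where $t_n=1$, because there $t_m'=1$. In either case $u$ is moved by at most $|t_n-t_m'|$.

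\medskip\noindent\textbf{Claim 1.} $M(X)$ and $M(X')$ are equivalent.

\smallskip\noindent\emph{Proof of Claim 1.}
It suffices to find an allowed homeomorphism $E(X)\to E(X')$. For type I, Lemma~\ref{lem:cubes} gives one over $T^\circ$. It extends to $T$ by compactness, since the other fibers are points. For type II, extend a homeomorphism between the Z-sets $E_1^1(X)$ and $E_1^1(X')$. \claimqed

\medskip\noindent\textbf{Claim 2.} $M(X)$ is equivalent to $X$.

\smallskip\noindent\emph{Proof of Claim 2.}
By Proposition~\ref{prop:shrink} and Lemma~\ref{lem:bing}, the map $E_2\to E$, $(z,s,t)\mapsto(z,t)$, can be approximated by allowed homeomorphisms $\theta$. The self-equivalence $\sigma=\widehat{\theta^{-1}}$ of $M$ then moves $(z,u)$ as little as we wish. For $l\ge1$, the coordinates $(z,t_1,\dots,t_{l+1})$ of the image of a point under $\sigma$ depend only on its coordinates $(z,t_1,\dots,t_l)$. Hence the coordinates $(z,t_1,\dots,t_{n+1})$ of its image under $\sigma^n$ are a continuous function of $(z,t_1)$.

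Let $p:E(M)\to E$ be the projection to $(z,u)$. Given $n$ and $\eps$, choose $\theta$ so that $\sigma^n$ moves $(z,u)$ by less than $\eps$. Then choose $k$ from Proposition~\ref{prop:shrink}, with a much smaller error. On the image under $\widehat k$ of any fiber of $p$, the coordinates $(z,t_1,u)$ oscillate as little as we wish. So we can arrange that $g=\sigma^n\widehat k$ moves $(z,u)$ by less than $2\eps$, and that $z,t_1,\dots,t_{n+1}$ oscillate by less than $\eps$ on the $g$-image of each fiber.

Thus Lemma~\ref{lem:bing} applies to $p$ and the group of self-equivalences of $M$. It gives a homeomorphism $P:E(M)\to E$ which is a limit of maps $pg$. Like those maps, $P$ takes each segment affinely into a segment, sends upper endpoints to upper endpoints, and for type I preserves the projection to $T$. As $P$ is injective, different segments go into different segments. As it is surjective, they go onto them. So $P$ is an equivalence. \claimqed

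\medskip
The theorem follows from the two claims.
\end{proof}

The standard examples are the spaces
\[
L\oplus_HB(\Gamma)=\{(x,y)\in L\times B(\Gamma):\|y\|\le H(x)\}.
\]
If $T$ is an ANR, then $L\oplus_HB(\N)$, with $\rho(x,y)=\|y\|$, is of type I. For (b), use the \emph{truncation} $y^{[t]}$ of $y\in[-1,1]^\N$, which keeps the signs and has
\[
|y^{[t]}_i|=\min\Big\{|y_i|,\Big(t-\sum_{j<i}|y_j|\Big)^+\Big\}.
\]
For (c), replace $y$ by $y_F+(t-\|y_F\|)e_j$, with $F$ a large finite set and $j\notin F$. Multiplying this last vector by $1-\eps$ shows that $B(\N)$ with its norm is also of type II.

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Conditions (a)--(c) say that $X$ is of type I over a point, with $H=1$. By Tietze's theorem, (b) does not depend on the embedding in $Q$. So the conditions are necessary by the last paragraph, and sufficient by Theorem~\ref{thm:unique}.
\end{proof}

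\begin{proof}[Proof of Corollary~\ref{cor:sums}]
By \cite[Lemma~1]{Av}, we can partition $\kappa$ into $\kappa$ countable blocks on each of which $\sum\max f_i=\infty$. Enumerate one block by $\N$ and put $\rho(x)=\sum f_i(x_i)$. For $t\in[0,1]$, replace each $x_i$ by $\lambda_ix_i$, where
\[
\lambda_if_i(x_i)=\min\Big\{f_i(x_i),\Big(t-\sum_{j<i}f_j(x_j)\Big)^+\Big\}.
\]
This is jointly continuous, also where $f_i(x_i)=0$, because $f_i$ has only one zero. It retracts the AR $\prod X_i$ onto $\{\rho\le t\}$, which gives (b). For (c), keep the first $n$ coordinates, replace the others by points where $f_i$ is maximal, and apply this retraction. The result has $\rho=t$. Theorem~\ref{thm:separable} now applies to each block. As in \cite{Av}, the resulting homeomorphisms combine to give $g$.
\end{proof}

\section{The uncountable construction}\label{sec:uncountable}

Let $|\Gamma|=\kappa$ and $W=L\oplus_HB(\Gamma)$. We write its points as $z=x+y$, and put $z_A=x+y_A$ and $h(z)=H(x)-\|y\|$. For closed $K\subset W$ and $A\subset\Gamma$, let $K_A=\{z_A:z\in K\}$ and
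\[
Z_A=\{(z,y,t):z\in K_A,\ y\in B(\Gamma\setminus A),\ z+y\in K,\ \|y\|\le t\le h(z)\}.
\]
We say that $K$ is \emph{full over $A$} if, for every finite $F\subset\Gamma$ and $\delta>0$, there is a map $\zeta:Z_A\to B(\Gamma\setminus A)$ whose value $\zeta=\zeta(z,y,t)$ satisfies
\[
z+\zeta\in K,\qquad t-\delta<\|\zeta\|\le t,\qquad\|(\zeta-y)_F\|<\delta.
\]

\begin{proposition}\label{prop:glue}
Suppose that the hypograph $T$ of $H$ is an AR, and that there is a retraction $R:W\to K$ of the form $R(x+y)=x+y'$ with $\|y'\|\le\|y\|$. If $K$ is full over $\emptyset$ and over almost all $A$, then there is a homeomorphism $K\to W$ preserving $x$ and $\|y\|$.
\end{proposition}

\begin{proof}
For $i\in\Gamma$, fix a countable set $c(i)$ such that the $i$-th coordinate of $R(z)$ depends only on $z_{c(i)}$. Call $A$ \emph{admissible} if $c(i)\subset A$ for all $i\in A$. Unions and intersections of admissible sets are admissible. If $A$ is admissible, $z\in K_A$, $y\in B(\Gamma\setminus A)$ and $\|y\|\le h(z)$, then $R(z+y)_A=z$. Hence
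\begin{equation}\label{eq:contr}
R(z+y)=z+y',\qquad y'\in B(\Gamma\setminus A),\quad\|y'\|\le\|y\|.
\end{equation}
In particular $K_A\subset K$. By closing off, choose a cover $\mathcal N$ of $\Gamma$ by countable admissible sets such that $K$ is full over every union $A$ of fewer than $\kappa$ members. Fix such an $A$.

We first show that each index belongs to a countable union $N$ of members of $\mathcal N$ such that $K_N$ is of type I over $(K_M,h)$. Here $M=A\cap N$, the projection is $p_M$, and $\rho(z+y)=\|y\|$ for $z\in K_M$ and $y\in B(N\setminus A)$.

For each finite $F$ and $\delta=1/n$, fix a map $\zeta$ witnessing fullness over $A$. The triples of $Z_A$ supported in a given countable set form a metrizable compactum, so their image under $\zeta$ has countable support. Build countable unions $N_0\subset N_1\subset\cdots$ of members of $\mathcal N$, with the given index in $N_0$, so that the maps $\zeta$ with $F\subset N_l$ take triples supported in $N_l$ into $B(N_{l+1})$. Let $N=\bigcup N_l$. A triple supported in $N$ is the limit of its projections to the $N_l$, which belong to $Z_A$. So the maps $\zeta$ with $F\subset N$ take it into $B(N\setminus A)$. This gives (c). Condition (a) is clear. For (b), truncate $y$ to norm at most $t$, apply \eqref{eq:contr} for $M$, and project to $N$.

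It remains to see that the hypograph of $h$ on $K_M$ is an ANR. Through $R$ and $p_M$, it is a retract of
\[
V=\{(x,y,t)\in L\times B(M)\times[0,1]:\|y\|+t\le H(x)\}.
\]
For finite $F\subset M$, the part $V_F$ where $y$ is supported in $F$ embeds in $T\times B(F)\times[0,1]$ by $(x,y,t)\mapsto((x,\|y\|+t),y,t)$. It is a retract of that space, by rescaling $(y,t)$, so it is an AR. For large $F$ the projection $V\to V_F$ is joined to the identity by a small linear homotopy. By Hanner's theorem on small dominations \cite{Hanner}, $V$ is an ANR.

Theorem~\ref{thm:unique} now gives a map $\phi:K_N\to B(\N)$ with the following property. For every $z\in K_M$, the map $y\mapsto\phi(z+y)$ is a norm-preserving bijection of $\{y\in B(N\setminus A):z+y\in K\}$ onto $h(z)B(\N)$. Moreover, for $z\in K_A$ and $y\in B(N\setminus A)$,
\[
z+y\in K_{A\cup N}\iff z_M+y\in K\ \text{ and }\ \|y\|\le h(z).
\]
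The direct implication follows by projecting to $N$. For the converse, $R(z+y)$ agrees with $z$ on $A$ and with $z_M+y$ on $N$. Therefore $y\mapsto\phi(z_M+y)$ is a norm-preserving bijection from the fiber of $K_{A\cup N}\to K_A$ over $z$ onto $h(z)B(\N)$.

Starting with the empty set and taking unions at limit ordinals, construct in this way sets $A_{\xi+1}=A_\xi\cup N^\xi$ exhausting $\Gamma$, and maps $\phi_\xi$, for $\xi<\kappa$. Define
\[
K\longrightarrow L\oplus_HB(\kappa\times\N),\qquad z=x+y\longmapsto\big(x,(\phi_\xi(z_{N^\xi}))_{\xi<\kappa}\big).
\]
This map is continuous and preserves $x$ and $\|y\|$. By the previous paragraph, each point of the target determines the restrictions $z_{A_\xi}$ of a unique preimage, by recursion on $\xi$. At limit stages we use that $K$ is closed. So the map is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solid}]
Necessity is clear. For sufficiency, let $r$ be a retraction onto $K$ and let $R(x)_i$ be the median of $0$, $x_i$ and $r(x)_i$. By solidity $R$ is a retraction onto $K$, and $|R(x)_i|\le|x_i|$. We apply Proposition~\ref{prop:glue} with $L$ a point and $H=1$. Let $A$ be admissible with $\lambda=|A|+\aleph_0<\kappa$, and let $\delta>0$.

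We claim that there is $\eps>0$ with the following property. For every admissible $S$ with $|S|\le\lambda$ there is a map $v$ on $\{(z,t):z\in K_S,\ 0\le t\le h(z)\}$, with values supported in a finite set disjoint from $S$, such that
\[
z+v\in K,\qquad\|v\|\le t,\qquad\|v\|\ge\eps\ \text{ if }t\ge\delta.
\]
A map that works for a countable union of sets $S$ works for each of them. So it is enough to find $\eps$ depending on $S$.

Let $C=\{z\in K_S:h(z)\ge\delta\}$. By the hypothesis and solidity, for each $z\in C$ there are $\kappa$ indices $j\notin S$ for which $z+w\in K$ for some multiple $w$ of $e_j$ with $0<\|w\|\le\delta/2$. The set $U(w)=\{z'\in C:R(z'+w)\ne z'\}$ is then an open neighborhood of $z$ in $C$. Choose such vectors recursively, so that each $U(w)$ covers a new point, and each index lies outside an admissible set containing $S$ and the earlier indices. As $C$ has weight at most $\lambda$, it is covered before stage $\lambda^+$. Take a finite subcover, given by $w_1,\dots,w_m$ in the order of their choice. Put $z_0=z$ and
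\[
z_k=z_{k-1}+\tfrac1m\big(R(z_{k-1}+\min\{1,t/\delta\}w_k)-z_{k-1}\big).
\]
Inductively, $z_k\in K$, only the coordinate of $w_k$ changes at step $k$, and $\|z_k-z\|\le kt/2m$. If $t\ge\delta$, then some step is nontrivial. So $v=z_m-z$ works, by compactness. This proves the claim.

Given a finite $F$, define on $Z_A$
\[
\zeta_0=y_F,\qquad\zeta_{n+1}=\zeta_n+v(z+\zeta_n,\ t-\|\zeta_n\|).
\]
Here $v$ is chosen for a set $S$ containing $A$, $F$ and the common finite support of the values of $\zeta_n$. For $n>1/\eps$, the map $\zeta_n$ witnesses fullness over $A$.
\end{proof}

\section{Retracts of the ball}\label{sec:retracts}

We now prove Theorem~\ref{thm:main}. In this section $h(x)=1-\|x\|$.

For necessity, first let $K=B(\kappa)$, and let $A$ be infinite with $|A|<\kappa$. The points of norm $1$ are $G_\delta$-points and the others have character $\kappa$. The limit fibers are the sets $x+tB(\kappa\setminus A)$, with $x\in B(A)$ and $0\le t\le h(x)$. Their maximal points are the $x+y$ with $\|y\|=t$. For (ii), replace $y$ by $y_F+(t-\|y_F\|)e_j$, with $F$ finite and $j\notin A\cup F$. For (iii), use the fiber over $(1-\eps)(x_F+(1-t-\|x_F\|)e_j)$, with $j\in A\setminus F$.

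Next, let $g:K\to K'$ be a homeomorphism between closed subsets of $B(\kappa)$, and fix a cover of $\kappa$ by countable sets. Each coordinate of $g$ and of $g^{-1}$ depends on countably many coordinates. By closing off, each index lies in a countable set $N$ such that $p_N$ has the same fibers as $p_{N'}g$, for some countable union $N'$ of members of the given cover. Equality of fibers passes to unions of such pairs. Hence the validity of (ii) and (iii) for almost all $A$ is a topological property, and necessity follows.

For sufficiency, let $r:B(\kappa)\to K$ be a retraction and assume (i)--(iii). Define admissible sets for $r$ as in Section~\ref{sec:uncountable}. Choose a cover of $\kappa$ by countable admissible sets such that (ii) and (iii) hold for all nonempty unions of fewer than $\kappa$ members. Call these unions \emph{regular}. For admissible $A$, $x\in K_A$ and $0\le t\le h(x)$, put
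\begin{align*}
\Psi_A(x,t)&=\{r(x+ty):y\in B(\kappa\setminus A)\},\\
Y_A(x,t)&=\{y\in B(\kappa\setminus A):x+y\in K,\ \|y\|\le t\}.
\end{align*}
The set $\Psi_A(x,t)$ is path connected and depends continuously on $(x,t)$. It lies in the fiber over $x$ and contains $x+Y_A(x,t)$. For $t=h(x)$ these three sets coincide. Let $G_A$ be the closure of $\{(x,h(x)):x\in K_A\}$. Passing to limits, we get
\begin{equation}\label{eq:limit}
\F(p_A)=\Psi_A(G_A),\qquad\Psi_A(x,t)=x+Y_A(x,t)\quad\text{for }(x,t)\in G_A.
\end{equation}

Call a regular set $A$ \emph{good} if
\begin{enumerate}
\item[(g1)] $r(B(A))\subset B(A)$, so that $K_A\subset K$;
\item[(g2)] $(z_A,h(z))\in G_A$ for every $z\in K$;
\item[(g3)] $\Psi_A(z_A,h(z))$ is a singleton for every $G_\delta$-point $z$ of $K$.
\end{enumerate}
Every infinite set of size less than $\kappa$ lies in a good set of the same size. To see this, close off as follows, for each finite set $F$ of indices already chosen. Add the countable support of $r(B(F))$. Add the supports of countably many $z\in K$ whose pairs $(z_F,h(z))$ are dense among all such pairs. Do the same for the $G_\delta$-points, adding also, for each chosen one, countably many coordinates that determine it in $K$.

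\medskip\noindent\textbf{Claim 3.} If $x\in K$ is not a $G_\delta$-point, $S\supset\supp x$ and $|S|<\kappa$, then the set $\{\|y\|:y_S=0,\ x+y\in K\}$ is dense in $[0,h(x)]$.

\smallskip\noindent\emph{Proof of Claim 3.}
We consider only sets $A\supset S$ of size $|S|+\aleph_0$. Put $Y_A=\{y:y_A=0,\ x+y\in K\}$. By (i), $Y_A\ne\{0\}$. Let $\Lambda$ be the closure of $\{\|y\|:y\in Y_A\}$, and let $\theta=\inf\{\|y\|:0\ne y\in Y_A\}$. The sets $Y_A$ decrease with $A$, and countably many sets $A$ have an upper bound. So we can fix a good $A$ such that enlarging it changes neither $\Lambda$, nor $\theta$, nor whether $\theta$ is attained. Write $G=\{t:(x,t)\in G_A\}$ and $Y(t)=Y_A(x,t)$. By \eqref{eq:limit}, the limit fibers over $x$ are the sets $x+Y(t)$ with $t\in G$.

We need the following observation. If $A'\supset A$ is good, $t\in G$ and $u\in Y(t)$, then
\begin{equation}\label{eq:descent}
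\|u-u_{A'}\|\le t'\le t-\|u_{A'}\|\qquad\text{for some }t'\in G.
\end{equation}
Indeed, there is a net $z^\nu\to x+u$ in $K$ with $h(z^\nu_A)\to t$. Let $t'$ be a cluster point of $h(z^\nu_{A'})$. Since $z^\nu_{A'}\in K$, condition (g2) gives $t'\in G$. Also
\[
\|z^\nu-z^\nu_{A'}\|\le h(z^\nu_{A'})=h(z^\nu_A)-\|z^\nu_{A'\setminus A}\|,
\]
and \eqref{eq:descent} follows from the lower semicontinuity of the norm.

\emph{Step 1: $\theta=0$.} Suppose $\theta>0$. Choose $t\in G$ with $Y(t)\ne\{0\}$, less than $\theta$ above the infimum of all such numbers. Take $0\ne y\in Y(t)$ and a good $A'\supset A\cup\supp y$. By the choice of $A$, there is a nonzero $w\in Y_{A'}\cap Y(t)$. By \eqref{eq:descent} applied to $y$, the set $G\cap[0,t-\theta]$ is nonempty. Let $t_0$ be its maximum. Then $Y(t_0)=\{0\}$. Hence $\|w\|>t_0$, and $x$ is not maximal in $x+Y(t)$.

Apply (ii) to a path from $x+y$ to $x+w$ in $x+Y(t)$. We obtain a path $(u^s)_{0\le s\le1}$ in $Y(t)\setminus\{0\}$ with $u^0_{A'}\ne0$ and $\|u^1-u^1_{A'}\|>t_0$. On the open set $O=\{s:u^s_{A'}\ne0\}$ we have $\|u^s_{A'}\|\ge\theta$, because $u^s_{A'}\in Y_A$. So $\|u^s-u^s_{A'}\|\le t_0$ on $O$, by \eqref{eq:descent}. Thus $0\in O$ and $1\notin O$. At a boundary point $s$ of $O$ we get $u^s_{A'}=0$ and $\|u^s\|\le t_0$. Then $u^s=0$, a contradiction.

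\emph{Step 2: $\tau=\max\Lambda$ equals $h(x)$.} Suppose $\tau<h(x)$. By the choice of $A$, there are disjointly supported $y_n\in Y_A$ with $\|y_n\|\to\tau$. Let $A'\supset A$ be an admissible set containing their supports. By Step 1, take $w\in Y_{A'}$ with $0<\|w\|<h(x)-\tau$. The points $r(x+y_n+w)$ agree with $x+y_n$ on $A'$ and converge to $x+w$. So the vectors $r(x+y_n+w)-x\in Y_A$ have norms with lower limit at least $\tau+\|w\|$. This contradicts the definition of $\tau$.

\emph{Step 3.} By (g2) and Step 1, $G$ contains numbers $t<h(x)$ arbitrarily close to $h(x)$. By Step 2, $Y(t)\ne Y_A$ for these $t$. So every maximal point $x+u$ of the whole fiber has $\|u\|=h(x)$.

Given a small $\eps>0$, choose $y\in Y_A$, a good $A'\supset A\cup\supp y$, and $w\in Y_{A'}$, with both norms greater than $h(x)-\eps$. By (ii) there is a path $(u^s)$ in $Y_A$, of constant norm $h(x)$, such that $\|u^0_{A'}\|$ and $\|u^1-u^1_{A'}\|$ exceed $h(x)-\eps$. The functions $\|u^s_{A'}\|$ and $\|u^s-u^s_{A'}\|$ are lower semicontinuous with constant sum, so they are continuous. As $u^s_{A'}\in Y_A$, we conclude that $[\eps,h(x)-\eps]\subset\Lambda$. \claimqed

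\medskip
Fix a countable good set $A_0$. Put $L=K_{A_0}\subset K$ and $\Gamma=\kappa\setminus A_0$. Let $D$ be the set of points of $L$ whose fiber under $p_{A_0}$ is not a singleton. By (g3), no $x\in D$ is a $G_\delta$-point of $K$. So Claim~3 has the following consequences for $x\in D$.

First, $\Psi_{A_0}(x,t)$ is not a singleton for any $0<t\le h(x)$. By (g3) again,
\begin{equation}\label{eq:hered}
z\in K,\quad z_{A_0}\in D,\quad h(z)>0\quad\Longrightarrow\quad z\text{ is not a $G_\delta$-point}.
\end{equation}
Second, by (g2), $(x,t)\in G_{A_0}$ for all $t\in[0,h(x)]$. By \eqref{eq:limit} it follows that
\begin{equation}\label{eq:contr2}
r(x+y)=x+y',\quad\|y'\|\le\|y\|\qquad(x\in L,\ y\in B(\Gamma),\ \|y\|\le h(x)),
\end{equation}
the case $x\notin D$ being trivial. As in \eqref{eq:contr}, for admissible $A\supset A_0$ we deduce that $K_A\subset K$ and that $\Psi_A(z,t)=z+Y_A(z,t)$ for all $z\in K_A$ and $t\le h(z)$.

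\medskip\noindent\textbf{Claim 4.} Let $A\supset A_0$ be regular, $z\in K_A$ and $0\le t\le h(z)$. Then $\Psi_A(z,t)$ is a limit fiber. If $z_{A_0}\in D$, then $\Psi_A(z,\cdot)$ is strictly increasing, and every maximal point $z+y$ of $\Psi_A(z,t)$ has $\|y\|=t$.

\smallskip\noindent\emph{Proof of Claim 4.}
Write $z=x+v$ with $x=z_{A_0}$. If $x\notin D$, then $\Psi_A(z,t)=\{z\}$ is a fiber. If $x\in D$, take $x_n\to x$ in $L$ with $h(x_n)\to t+\|v\|$. Take numbers $\lambda_n\le1$ tending to $1$ with $\lambda_n\|v\|\le h(x_n)$. The points $z_n=r(x_n+\lambda_nv)_A$ converge to $z$. By \eqref{eq:contr2} and lower semicontinuity, $\|z_n-x_n\|\to\|v\|$. Thus $h(z_n)\to t$ and $(z,t)\in G_A$. Strict monotonicity follows from \eqref{eq:hered} and Claim~3, and it implies the last assertion. \claimqed

\medskip
A point of $L\setminus D$ may have $h(x)>0$, so we have to correct the function $h$. Let $L_n=\{x\in L:h(x)\ge1/n\}$. The set $L_n\setminus D$ is closed, since it consists of the $x\in L_n$ for which $\Psi_{A_0}(x,1/n)$ is a singleton. By successive Tietze extensions, there is a function $\alpha:L\to[0,1]$, continuous on each $L_n$, with zero set exactly $L\setminus D$. The function $(x,t)\mapsto\alpha(x)t$ is continuous on the hypograph of $h|_L$. Hence $H=\alpha h$ is upper semicontinuous, with compact hypograph $T$. We also get
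\begin{equation}\label{eq:gauge}
H(x')-\alpha(x)h(x')\longrightarrow0\qquad\text{as }x'\to x\text{ in }L.
\end{equation}
By Claim~4, the maps $\Psi_{A_0}$ and $(x,t)\mapsto(x,\alpha(x)t)$ make the same identifications on the hypograph of $h|_L$. Thus $\F(p_{A_0})\cong T$. Condition (iii) says that the identity of $T$ can be approximated by maps into $\{(x,H(x)):H(x)>0\}$.

\medskip\noindent\textbf{Claim 5.} $T$ is an AR.

\smallskip\noindent\emph{Proof of Claim 5.}
Let $C$ be the metrizable compact convex set of pairs $(\nu,t)$, where $\nu$ is a probability measure on $L$ and $0\le t\le\int H\,d\nu$. It contains $T$ through Dirac measures. Let $b(\nu)\in B(A_0)$ be the barycenter of $\nu$, and put $\beta(\nu)=r(b(\nu))\in L$. We show that
\[
(\nu_n,t_n)\to(\delta_x,t)\ \text{ in }C\quad\Longrightarrow\quad\liminf H(\beta(\nu_n))\ge t.
\]
We may assume $t>0$, so $x\in D$. Put $t^*=t/\alpha(x)\le h(x)$. By \eqref{eq:gauge} and convexity of the norm, $\liminf h(b(\nu_n))\ge t^*$. Let $y\in B(\Gamma)$ satisfy $x+y\in K$ and $\|y\|<t^*$. The points $r(b(\nu_n)+y)$ are eventually defined, converge to $x+y$, and project to $\beta(\nu_n)$. Hence $\liminf h(\beta(\nu_n))\ge\|y\|$. By Claim~3, $\|y\|$ can be taken arbitrarily close to $t^*$, and \eqref{eq:gauge} gives the assertion.

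Consequently $(t-H(\beta(\nu)))^+$ tends to zero with the distance from $(\nu,t)$ to $T$. It is therefore bounded above by a continuous function $\omega$ on $C$ that vanishes on $T$. The map $(\nu,t)\mapsto(\beta(\nu),(t-\omega(\nu,t))^+)$ retracts $C$ onto $T$. \claimqed

\medskip
Consider the quotient map
\[
\Theta:L\oplus_hB(\Gamma)\longrightarrow L\oplus_HB(\Gamma),\qquad\Theta(x+y)=x+\alpha(x)y.
\]
It makes identifications only over points $x\notin D$, where $K$ has the single point $x$. So $\Theta$ embeds $K$, and by \eqref{eq:contr2} $r$ induces a retraction onto $\Theta(K)$ as required in Proposition~\ref{prop:glue}.

Let $A\supset A_0$ be regular. By Claim~4 we can apply the maps $\zeta$ of (ii) to the pairs $(\Psi_A(z,t),z+y)$ with $y\in Y_A(z,t)$. This gives vectors $\zeta'(z,y,t)\in Y_A(z,t)$, depending continuously on $(z,y,t)$ and close to $y$ on any prescribed finite set. They have norm $t$ if $z_{A_0}\in D$, and they vanish otherwise. The map $\alpha(z_{A_0})\zeta'$ therefore factors continuously through the quotient map
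\[
(z,y,t)\longmapsto(\Theta z,\ \alpha(z_{A_0})y,\ \alpha(z_{A_0})t).
\]
The induced maps show that $\Theta(K)$ is full over $A\setminus A_0$. By Claim~5 and Proposition~\ref{prop:glue},
\[
K\cong L\oplus_HB(\Gamma).
\]

Finally, by Claim~5 and (iii), the space $L$ with $\rho=1-H$ is of type II. By Theorem~\ref{thm:unique} it is equivalent to $B(\N)$. That is, there is a homeomorphism of $T$ onto the hypograph of $1-\|\cdot\|$ on $B(\N)$, of the form $(x,t)\mapsto(g(x),\gamma(x)t)$, where $g$ is a homeomorphism and $\gamma>0$. The map
\[
L\oplus_HB(\Gamma)\longrightarrow B(\N\sqcup\Gamma),\qquad(x,y)\longmapsto(g(x),\gamma(x)y),
\]
is a bijection. Each of its coordinates is continuous, because $(x,|y_i|)\in T$ and $\gamma(x)t$ is continuous on $T$. Hence $K$ is homeomorphic to $B(\kappa)$, and Theorem~\ref{thm:main} is proved.

\end{document}
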